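\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\pr}{pr}

\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cy}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{ex}[tm]{Example}

\title[Uniform estimates for J-holomorphic curves]{Necessary and sufficient conditions for uniform estimates on J-holomorphic curves with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groman and Solomon proved the gradient and cylinder inequalities for $J$-holomorphic curves in a noncompact target, assuming bounds on several derivatives of its geometry. We consider complete targets with only an upper bound on sectional curvature, a bound on the differential of the fundamental two-form, and a bound on the second fundamental form of the boundary condition. We show that the gradient inequality then holds if and only if the boundary condition is uniformly totally real. If also the injectivity radius is positive and the boundary condition is Lipschitz, the cylinder inequality and its boundary variants hold with the optimal rate of decay. When the curvature is bounded below, these two conditions are necessary as well.
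\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,J,g)$ be an almost Hermitian manifold of dimension $2n$, and let $L\subset M$ be a totally real submanifold of dimension $n$. In the main example, $J$ is tamed by a symplectic form $\omega$, the metric is the symmetrization $g_J$ of $\omega(\cdot,J\cdot)$, and $L$ is Lagrangian. Write $E(u;U):=\frac12\int_U|du|^2$. For $z$ in the closed upper half-plane $\H$, put $U_r(z):=B_r(z)\cap\H$. We say the \emph{gradient inequality} holds if there are $c_1,\delta_1>0$ such that every $J$-holomorphic map $u:(U_r(z),U_r(z)\cap\R)\to(M,L)$ satisfies
\begin{equation}\label{eqGrad}
E(u;U_r(z))<\delta_1\qquad\Rightarrow\qquad |du(z)|^2\leq\frac{c_1}{r^2}E(u;U_r(z)).
\end{equation}
This formulation covers both disks and half-disks.

Next, let $S^1=\R/2\pi\Z$ and $I_R=[-R,R]\times S^1$. We say the \emph{cylinder inequality} holds if there are $c_2,c_3,\delta_2>0$ such that for all $R\geq T\geq c_2$ and all $J$-holomorphic $u:I_R\to M$,
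\begin{equation}\label{eqCyl}
E(u;I_R)<\delta_2\qquad\Rightarrow\qquad E(u;I_{R-T})\leq e^{-c_3T}E(u;I_R).
\end{equation}
The \emph{strip inequality} is the same statement for $I_R=[-R,R]\times[0,\pi]$, with both horizontal sides mapped to $L$. The \emph{half-cylinder inequality} is the same statement for $I_R=[0,R]\times S^1$, with $\{0\}\times S^1$ mapped to $L$.

For compact $M$ and $L$ these inequalities are standard \cite[Ch.~4]{MS}. In the noncompact symplectic case they are due to Groman and Solomon \cite[Theorem~1.1 and Section~2]{GS}. They assume that $M$ and $L$ are complete, that $J$ is compatible with $\omega$ along $L$, and that the injectivity radius $\inj(M)$ is positive. They require $C^2$ bounds on the curvature of $M$ and on the second fundamental form $B$ of $L$, and a $C^3$ bound on $J$. Finally, they assume $L$ is \emph{Lipschitz}, meaning that for some $\epsilon\in(0,1]$,
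\begin{equation}\label{eqLip}
d_M(x,y)\geq\epsilon\min\{1,d_L(x,y)\}\qquad\forall x,y\in L.
\end{equation}
Our purpose is to find out which of these hypotheses each inequality actually requires.

Let $\Omega:=g(J\cdot,\cdot)$. For a tensor $A$, let $\|A\|$ be the supremum of the lengths of its values on unit vectors. No derivatives are involved. Let
\[
\sigma:=\inf\{|(Jv)^\perp| : v\in TL,\ |v|=1\},
\]
where $\perp$ denotes the component normal to $L$. Thus $\sigma$ is the sine of the infimal angle between $TL$ and $JTL$. If $L=\emptyset$, put $\sigma=1$.

\begin{tm}\label{MainTheorem}
Suppose $M$ and $L$ are complete, and for some $\Lambda>0$,
\begin{equation}\label{eqBounds}
\Sec\leq\Lambda^2,\qquad\|d\Omega\|\leq\Lambda,\qquad\|B\|\leq\Lambda.
\end{equation}
\begin{enumerate}
\item\label{MainA} The gradient inequality holds if and only if $\sigma>0$. In that case, one can take
\[
c_1=10^{8}\sigma^{-4},\qquad\delta_1=10^{-9}\sigma^6\Lambda^{-2}.
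\]
\item\label{MainB} If $\inj(M)>0$, the cylinder inequality holds. If in addition $\sigma>0$ and $L$ is Lipschitz, so do the strip and half-cylinder inequalities. In all three, $c_3$ can be any number in $(0,2)$.
\item\label{MainC} Suppose $\Sec$ is also bounded below. Then the cylinder inequality implies $\inj(M)>0$. If $\sigma>0$, the strip inequality implies that $L$ is Lipschitz.
\end{enumerate}
\end{tm}

When $J$ is compatible with $\omega$ and $L$ is Lagrangian, we have $d\Omega=0$ and $\sigma=1$. So, no hypothesis on the derivatives of $J$ remains.

\begin{cy}\label{cyCompatible}
Let $J$ be $\omega$-compatible and let $L$ be Lagrangian. Suppose $M$ and $L$ are complete for $g_J$, the sectional curvature is bounded above, and $B$ is bounded. Then the gradient inequality holds. If the sectional curvature is bounded on both sides, all four inequalities hold if and only if $\inj(M)>0$ and $L$ is Lipschitz.
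\end{cy}

Theorem~\ref{MainTheorem} contains \cite[Theorem~1.1]{GS}, because $\|d\Omega\|\leq3\|\nabla J\|$ and compatibility along $L$ gives $\sigma=1$. It is suggested in \cite{GS} that a lower bound on the angle between $TL$ and $JTL$ might substitute for compatibility. Part~\ref{MainA} confirms this and shows that such a bound is necessary. For tame $J$ and Lagrangian $L$ it follows from a bound on $\|\omega\|$, since $|v|^2=\omega(v,(Jv)^\perp)$ for $v\in TL$.

Section~\ref{secEx} shows that none of the three bounds in \eqref{eqBounds} can be omitted, and that the range of $c_3$ cannot be enlarged. In particular, we give a uniformly tame $J$ on $\R^6$ for which $g_J$ is the Euclidean metric and the gradient inequality fails. So, geometric boundedness in the usual sense \cite{Si,Gro} implies the interior gradient inequality for compatible $J$, but not for tame $J$.

Bounds without derivatives were previously known to suffice for the isoperimetric inequality and the monotonicity lemma. See Sikorav \cite{Si}, and Chass\'e \cite{Ch} for the dependence of the constants on curvature, injectivity radius, $\|B\|$ and $\epsilon$. The usual proof of the gradient inequality at the boundary \cite{Fr,MS,FZ} changes the metric to make $L$ totally geodesic, and the control of this change is the source of the derivative bounds in \cite{GS}. There is also a boundary regularity theory for H\"older continuous $J$ in a fixed chart \cite{IS}. However, an upper curvature bound does not provide uniform charts.

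We work with the given metric and apply the maximum principle to two functions. The first is $\log|du|$, which is nearly subharmonic by Gromov's observation that $J$-holomorphic curves have Gauss curvature bounded above \cite[1.1.B]{Gr}. The second is the distance to $L$, measured after lifting $u$ to the normal bundle of $L$. The lift is what removes the global hypotheses from part~\ref{MainA}. The idea of controlling a holomorphic curve at its boundary by a plurisubharmonic function comparable to the distance to $L$ appears in the work of Chirka, Coupet and Sukhov \cite{CCS}, and of Duval \cite{Du}. When $\sigma=1$, one can instead use a Neumann inequality for the energy density, as observed by Wehrheim \cite{We}. In Theorem~\ref{tmOrth} we note that this route needs only the holomorphic sectional curvature, and no completeness. The necessity statements are proved by perturbing explicit curves in flat models.

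Without a lower curvature bound, part~\ref{MainC} is false; see Example~\ref{exLower}. We do not know a geometric characterization of the cylinder inequality in that generality. We have not tried to optimize the numerical constants or the powers of $\sigma$.

\section{Estimates for the energy density}

\subsection{Conventions}
All manifolds and structures are smooth. The manifolds $M$ and $L$ have no boundary and need not be connected, and $L$ is embedded. We use the coordinate $s+it$ on domains and write $\Delta=\partial_s^2+\partial_t^2$. A $J$-holomorphic map satisfies $u_t=Ju_s$. We write
\[
\lambda:=|u_s|=|u_t|,\qquad\text{so that}\qquad |du|^2=2\lambda^2,\qquad E(u;U)=\int_U\lambda^2 .
\]
Denote the normal bundle of $L$ by $\pr:\nu_L\to L$ and its zero section by $O$.

\begin{df}
The \textbf{return length} of $L$ is
\[
w:=\inf\{|\xi| : \xi\in\nu_L\setminus O,\ \exp\xi\in L\}\in[0,\infty].
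\]
\end{df}

We use the maximum principle in the following form. On a compact surface with boundary, let $f$ be continuous with values in $[-\infty,\infty)$ and let $\beta$ be smooth. Suppose $f\leq\beta$ on the boundary, and that $f$ is smooth with $\Delta f\geq\Delta\beta$ on the set where $f>\beta$. Then $f\leq\beta$.

\subsection{The full statements}
Theorem~\ref{MainTheorem} is deduced at the end of this section from the next two theorems.

\begin{tm}\label{tmSuff}
Suppose $M$ and $L$ are complete, the bounds \eqref{eqBounds} hold, and $\sigma>0$.
\begin{enumerate}
\item\label{SuffA} The gradient inequality holds with the constants of Theorem~\ref{MainTheorem}\ref{MainA}.
\item\label{SuffB} Let $I_R$ be a cylinder, half-cylinder or strip. Put $r_*=\inj(M)$ in the first two cases and $r_*=w$ in the third. There are $c,C>0$, depending only on $\sigma$, such that if $u$ is as in \eqref{eqCyl} and $E(u;I_R)<c\min\{\Lambda^{-1},r_*\}^2$, then
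\begin{align}
|du(s,t)|^2&\leq Ce^{-2(R-|s|)}E(u;I_R),&&|s|\leq R-1,\label{eqPointwise}\\
E(u;I_{R-T})&\leq Ce^{-2T}E(u;I_R),&&0\leq T\leq R.\label{eqSharp}
\end{align}
\end{enumerate}
\end{tm}

\begin{tm}\label{tmNec}\mbox{}
\begin{enumerate}
\item\label{NecA} If the gradient inequality holds, then $\sigma^{-2}\leq 8\pi c_1e^{8\pi c_1}$ or $L=\emptyset$. No bounds on the geometry are needed for this.
\item\label{NecB} Suppose $M$ and $L$ are complete, $|\Sec|$, $\|d\Omega\|$ and $\|B\|$ are bounded, and $\sigma>0$. If the strip inequality holds, then $w>0$.
\end{enumerate}
\end{tm}

The proof of Theorem~\ref{tmNec} occupies Section~\ref{secNec}. In the rest of the present section, unless stated otherwise, $M$ and $L$ are complete and \eqref{eqBounds} holds with $\Lambda=1$. This normalization is achieved by replacing $g$ with $\Lambda^2g$. It multiplies energies by $\Lambda^2$ and affects neither $\sigma$ nor the property of being Lipschitz.

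\subsection{Preliminaries on the normal exponential map}
Define $\rho:\nu_L\to\R$ by $\rho(\xi)=|\xi|$. Let $N:=\{\rho<1/4\}$, and let $\phi:N\to M$ be the exponential map. We do not need $\phi$ to be injective. The following lemma is a form of the Rauch comparison theorem for submanifolds; compare \cite{Wa}.

\begin{lm}\label{lmTube}\mbox{}
\begin{enumerate}
\item The map $\phi$ is a local diffeomorphism. For the metric $\hat g=\phi^*g$, we have $\|d\pr\|\leq2$ on $N$, and $|\nabla\rho|=1$, $\hess\rho\geq-2\hat g$ on $N\setminus O$.
\item\label{TubeLift} A smooth path in $M$ of length less than $1/4$ that starts on $L$ has a unique lift to $N$ that starts on $O$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\xi$ be a unit normal vector and $\gamma(t)=\exp(t\xi)$. A nonzero tangent vector $\zeta$ to the unit normal bundle at $\xi$ determines a variation of $\gamma$, and so a nonzero Jacobi field $Y\perp\gamma'$. It satisfies
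\[
Y(0)=d\pr(\zeta),\qquad g(Y'(0),Y(0))=-g(B(Y(0),Y(0)),\xi).
\]
Put $y=|Y|$ and $q=y'/y$. Then $q(0)\geq-1$ if $Y(0)\neq0$, and $q(0+)=+\infty$ otherwise. Where $y>0$, the Jacobi equation and $\Sec\leq1$ give $y''\geq-y$, that is, $q'\geq-1-q^2$. Therefore,
\[
q(t)\geq-\tan(\pi/4+t)\geq-2
\]
as long as $t\leq1/4$ and $y>0$ on $(0,t]$. So $e^{2t}y$ is nondecreasing, and $y$ cannot vanish on $(0,1/4]$.

The differential of $\phi$ at $t\xi$ takes the radial unit vector to $\gamma'(t)$ and the vectors tangent to the level set of $\rho$ to the vectors $Y(t)$. Hence it is invertible and $|\nabla\rho|=1$. Along $O$ invertibility is clear. The remaining assertions of the first part follow from $|Y(0)|\leq e^{1/2}|Y(t)|$ and
\[
\hess\rho(Y,Y)=g(Y',Y)=q|Y|^2,\qquad\hess\rho(\nabla\rho,\cdot)=0.
\]

Now take a path of length $\ell<1/4$ starting at $p\in L$. On any partial lift we have $\rho\leq\ell$, and the projection to $L$ stays within $d_L$-distance $2\ell$ of $p$. Since $L$ is complete, the partial lift stays in a compact subset of $N$. So it extends to the whole path.
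\end{proof}

\begin{lm}\label{lmLip}
If $w>0$, then $L$ is Lipschitz. Conversely, \eqref{eqLip} implies $w\geq\epsilon\min\{\epsilon,\inj(M)\}$.
\end{lm}
\begin{proof}
Let $x,y\in L$ with $d_M(x,y)<\min\{w,1/4\}$, and lift a minimizing geodesic from $x$ to $y$. The lift ends at a vector $\xi$ with $|\xi|<w$ and $\exp\xi=y$. So $\xi$ is the zero vector at $y$. Projecting the lift to $L$ gives $d_L(x,y)\leq2d_M(x,y)$. This proves the first claim.

For the second, suppose $\xi\in\nu_{L,p}$, $q=\exp\xi\in L$, and $0<\ell:=|\xi|<\epsilon\min\{\epsilon,\inj(M)\}$. Then $d_M(p,q)=\ell$, and \eqref{eqLip} gives
\[
a:=d_L(p,q)\leq\ell/\epsilon<\min\{1,\inj(M)\}.
\]
Let $\alpha:[0,a]\to L$ be a minimizing geodesic of $L$ from $p$ to $q$, and put $f(t)=d_M(\alpha(t),q)$. This function is smooth on $[0,a)$, and $f'(0)=0$ because $\xi\perp\alpha'(0)$. By Hessian comparison, $d_M(\cdot,q)$ has nonnegative Hessian along $\alpha|_{[0,a)}$. So $f''\geq-\|B\|\geq-1$, and
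\[
0=f(a)\geq\ell-a^2/2\geq\ell-\ell^2/(2\epsilon^2).
\]
This contradicts $\ell<\epsilon^2$.
\end{proof}

We reduce cylinders to strips by the familiar device of folding. Let $M'=M\times M$ with the metric $g\oplus g$ and the almost complex structure $J'=J\oplus(-J)$. Let $L'$ be the diagonal, and let $\sigma',w'$ be the associated quantities.

\begin{lm}\label{lmFold}\mbox{}
\begin{enumerate}
\item $M'$ and $L'$ are complete and satisfy \eqref{eqBounds} with $\Lambda=1$, and $\sigma'=1$. If the sectional curvature of $M$ is bounded below, so is that of $M'$.
\item We have $w'\geq\sqrt2\inj(M)$. If $\inj(M)=0$, then $w'=0$.
\item The formula $u'(s,t)=(u(s,t),u(s,-t))$ defines an energy preserving bijection from $J$-holomorphic cylinders in $M$ to $J'$-holomorphic strips in $M'$ with boundary on $L'$.
\end{enumerate}
\end{lm}
\begin{proof}
The first part holds because the curvature and the fundamental form split as direct sums, $L'$ is totally geodesic, and $J'(v,v)=(Jv,-Jv)$ is normal to $L'$.

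A normal vector $(v,-v)\neq0$ at $(x,x)$ exponentiates into $L'$ exactly when $\exp_xv=\exp_x(-v)$. This forces $|v|\geq\inj(M)$. Conversely, suppose the injectivity radius at $p$ is $r<\pi$. Since $\Sec\leq1$, Klingenberg's lemma \cite{Pe} gives a geodesic loop at $p$ of length $2r$. Taking $x$ to be its midpoint, we obtain $w'\leq\sqrt2r$.

For the last part, we need only check that an unfolded strip is smooth across the two seams. This is so because the equation $u_t=Ju_s$ determines all derivatives of $u$ along a seam from the restriction of $u$ to it.
\end{proof}

\subsection{Two differential inequalities}

\begin{lm}\label{lmLog}
Let $u$ be $J$-holomorphic and let $\tau=\nabla_su_s+\nabla_tu_t$. Then $|\tau|\leq\lambda^2$, and wherever $\lambda>0$,
\begin{equation}\label{eqLog}
\Delta\log\lambda\geq-2\lambda^2.
\end{equation}
\end{lm}
\begin{proof}
Differentiating $u_t=Ju_s$ and $u_s=-Ju_t$, and using $\nabla_su_t=\nabla_tu_s$, we obtain $\tau=(\nabla_{u_t}J)u_s-(\nabla_{u_s}J)u_t$. For any vector $Z$, the endomorphism $\nabla_ZJ$ is skew and anticommutes with $J$. So $g((\nabla_ZJ)u_s,Ju_s)=0$, and
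\[
d\Omega(u_s,u_t,Z)=g((\nabla_{u_s}J)u_t,Z)+g((\nabla_{u_t}J)Z,u_s)=-g(\tau,Z).
\]
Hence $|\tau|\leq\lambda^2$. Where $\lambda>0$, the map $u$ is a conformal immersion. Let $A_{jk}$ be its second fundamental form in an orthonormal frame. Then $|A_{11}+A_{22}|\leq|\tau|/\lambda^2\leq1$. The Gauss equation gives
\[
-\lambda^{-2}\Delta\log\lambda=\Sec(u_s,Ju_s)+g(A_{11},A_{22})-|A_{12}|^2\leq1+\tfrac14.\qedhere
\]
\end{proof}

Let $u$ be $J$-holomorphic on a rectangle $[s_0,s_1]\times[0,a]$ with $u(s,0)\in L$. Suppose each path $u(s,\cdot)$ has length less than $1/4$. Lifting these paths by Lemma~\ref{lmTube}\ref{TubeLift} gives a map $\hat u$ to $N$ with $\phi\circ\hat u=u$. Lifts of paths through a local diffeomorphism depend continuously on parameters, so $\hat u$ is continuous and hence smooth. Put
\[
\rho_u:=\rho\circ\hat u.
\]

\begin{lm}\label{lmDist}
Along any path in the rectangle, $\rho_u$ changes by at most the length of the image of the path under $u$. Moreover, $\rho_u(s,0)=0$, and
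\begin{gather}
\Delta\rho_u\geq-5\lambda^2\qquad\text{wherever }\rho_u>0,\label{eqDist}\\
\lim_{t\to0}\frac{\rho_u(s,t)}{t}\geq\sigma\lambda(s,0).\label{eqSlope}
\end{gather}
\end{lm}
\begin{proof}
The first claim follows from $|\nabla\rho|=1$. Since $\phi$ is a local isometry for $\hat g$, Lemmas~\ref{lmTube} and~\ref{lmLog} give
\[
\Delta\rho_u\geq\hess\rho(\hat u_s,\hat u_s)+\hess\rho(\hat u_t,\hat u_t)-|\tau|\geq-5\lambda^2.
\]
Along $O$, the differential of $\phi$ is the identification $TL\oplus\nu_L=TM|_L$. So the limit in \eqref{eqSlope} is $|u_t^\perp|=|(Ju_s)^\perp|$. Finally, $u_s(s,0)\in TL$.
\end{proof}

\subsection{The gradient inequality}
Assume from now on that $\sigma>0$.

\begin{lm}\label{lmBarrier}
Let $P,F\geq0$, and let $f:[x-\frac14,x+\frac14]\times[0,\frac14]\to[-\infty,P]$ be continuous. Suppose $f(\cdot,0)\leq0$, and that $f$ is smooth with $\Delta f\geq-F$ where $f>0$. Then
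\[
f(x,t)\leq(8P+F/8)\,t.
\]
\end{lm}
\begin{proof}
The function
\[
\beta=16P\left((s-x)^2+t\left(\tfrac12-t\right)\right)+\tfrac F2\,t\left(\tfrac14-t\right)
\]
is nonnegative, is at least $P$ on the top and the vertical sides, and satisfies $\Delta\beta=-F$. So $f\leq\beta$.
\end{proof}

\begin{lm}\label{lmKey}
Let $u:(U_1(z),U_1(z)\cap\R)\to(M,L)$ be $J$-holomorphic. Suppose $m:=\lambda(z)\in(0,\sigma/10]$ and $\lambda\leq2m$ everywhere. Then
\[
E(u;U_1(z))\geq(\sigma/50)^4m^2.
\]
\end{lm}
\begin{proof}
Write $E(u;U_1(z))=\eta^2m^2$ with $\eta>0$, and suppose $\eta<(\sigma/50)^2$. Let $B_r(\zeta)\subset U_1(z)$. By \eqref{eqLog}, the function $\log\lambda+2m^2|\cdot-\zeta|^2$ is subharmonic, with value $-\infty$ at the zeros of $\lambda$. Hence so is $\lambda^2e^{4m^2|\cdot-\zeta|^2}$. Since $e^{4m^2}\leq\pi$, the mean value inequality gives
\begin{equation}\label{eqInterior}
\lambda(\zeta)\leq\eta m/r.
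\end{equation}
Taking $\zeta=z$ shows that $\operatorname{Im}z\leq\eta$. After a translation, $z=it_0$ with $0\leq t_0\leq\eta$.

Let $Q=[-\frac12,\frac12]\times[0,\frac14]$. For $(s,t)\in Q$ with $t>0$, the disk $B_t(s+it)$ lies in $U_1(z)$. So, by \eqref{eqInterior},
\[
\lambda(s,t)\leq m\min\{2,\eta/t\}\leq m\sqrt{2\eta/t}.
\]
Thus the images of the vertical segments of $Q$ have length at most $m\sqrt{2\eta}<1/4$. It follows that $\rho_u$ is defined on $Q$ and bounded by $m\sqrt{2\eta}$. By \eqref{eqDist}, we can apply Lemma~\ref{lmBarrier} to $\rho_u$ with $P=m\sqrt{2\eta}$ and $F=20m^2$. Together with \eqref{eqSlope}, this gives
\[
\sigma\lambda(x,0)\leq12m\sqrt\eta+\tfrac52m^2\leq\tfrac12\sigma m,\qquad|x|\leq\tfrac14.
\]
So Lemma~\ref{lmBarrier} also applies to $f=\log(2\lambda/m)$, with $x=0$, $P=\log4$ and $F=8m^2$. We obtain
\[
\log2=f(0,t_0)\leq(8\log4+m^2)\,t_0\leq12\eta,
\]
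which contradicts $\eta<1/2500$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmSuff}\ref{SuffA}]
We use the Heinz trick, as in \cite[Section~4.3]{MS}. Let $u$ be as in \eqref{eqGrad} with energy $E<10^{-9}\sigma^6$. We may assume $\lambda(z)>0$. Fix $r'\in(0,r)$, and let $z_1$ maximize $(r'-|\zeta-z|)\lambda(\zeta)$ on the closure of $U_{r'}(z)$. Put $\lambda_1=\lambda(z_1)$ and $r_1=(r'-|z_1-z|)/2$. Then
\[
r'\lambda(z)\leq2r_1\lambda_1,\qquad\lambda\leq2\lambda_1\quad\text{on }U_{r_1}(z_1).
\]
Let $m=\min\{r_1\lambda_1,\sigma/10\}$. Rescaling $U_{m/\lambda_1}(z_1)$ to unit radius and applying Lemma~\ref{lmKey}, we get $E\geq(\sigma/50)^4m^2$. The bound on $E$ excludes $m=\sigma/10$. So $m\geq r'\lambda(z)/2$, and
\[
|du(z)|^2=2\lambda(z)^2\leq8(50/\sigma)^4E/r'^2\leq10^8\sigma^{-4}E/r'^2.
\]
Now let $r'\to r$.
\end{proof}

\begin{tm}\label{tmOrth}
Compare \cite{We}. If $JTL=TL^\perp$, then Theorem~\ref{tmSuff}\ref{SuffA} holds without completeness, and with the bound on $\Sec$ imposed only on $J$-invariant planes.
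\end{tm}
\begin{proof}
Lemma~\ref{lmLog} remains valid, and it suffices to prove Lemma~\ref{lmKey}. Along $\R$ the vector $u_t$ is normal to $L$, so
\[
\lambda\,\partial_t\lambda=g(\nabla_su_t,u_s)=-g(u_t,B(u_s,u_s))\geq-\lambda^3
\]
where $\lambda>0$. Thus $\partial_t\log\lambda\geq-2m$ there. Together with \eqref{eqLog}, this shows that
\[
f(s,t)=\log\lambda(s,|t|)+2m|t|+2m^2|s+it-z|^2
\]
is subharmonic on the full disk $B_1(z)$. The mean value inequality for $e^{2f}$ gives $m^2\leq\frac2\pi e^{4m+4m^2}E(u;U_1(z))$, which is more than required.
\end{proof}

\subsection{The cylinder inequality}
In the next three statements, $u$ is $J$-holomorphic on $[0,\ell]\times[0,\pi]$ or on $[0,\ell]\times S^1$, and
\[
a:=\max_t\lambda(0,t),\qquad b:=\max_t\lambda(\ell,t).
\]

\begin{lm}\label{lmStrip}
Suppose $u$ is a strip with both horizontal sides on $L$. Suppose $w>0$ and $\lambda\leq m:=\min\{10^{-5}\sigma^2,w/4\}$. Then
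\[
\lambda(s,t)\leq\frac{40}{\sigma}\left(ae^{-s}+be^{s-\ell}\right).
\]
\end{lm}
\begin{proof}
The paths $u(s,\cdot)$ have length at most $\pi m<\min\{1/4,w\}$. So $\rho_u$ is defined and $\rho_u(s,\pi)<w$. By the definition of $w$, this forces $\rho_u(s,\pi)=0$. Therefore \eqref{eqSlope} holds along the top side too, with $\pi-t$ in place of $t$. Since $\min\{t,\pi-t\}\leq2\sin t$, we also have
\begin{equation}\label{eqEnds}
\rho_u(0,t)\leq2a\sin t,\qquad\rho_u(\ell,t)\leq2b\sin t.
\end{equation}

For $\varepsilon\in(0,m]$, define
\[
h_\varepsilon(s):=ae^{-s}+be^{s-\ell}+\varepsilon,\qquad A(\varepsilon):=\max\frac{\lambda}{h_\varepsilon}.
\]
The function $A$ is continuous and $A(m)\leq1$. We show that
\begin{equation}\label{eqBoot}
A(\varepsilon)\leq40/\sigma\qquad\Rightarrow\qquad A(\varepsilon)\leq38/\sigma.
\end{equation}
It then follows that $A\leq38/\sigma$ on $(0,m]$, and letting $\varepsilon\to0$ proves the lemma.

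Assume $A(\varepsilon)\leq40/\sigma$. Then $15A(\varepsilon)^2m\leq2$. Since $a,b,\varepsilon\leq m$, we get
\[
5\lambda^2\leq2\left(ae^{-2s}+be^{2(s-\ell)}+\varepsilon\right).
\]
The functions $y_0=e^{-s}\sin t$ and $y_1=e^{s-\ell}\sin t$ are harmonic with values in $[0,1]$. Moreover, $|\nabla y_0|^2=e^{-2s}$ and $|\nabla y_1|^2=e^{2(s-\ell)}$. So the nonnegative function
\[
\beta:=a(3y_0-y_0^2)+b(3y_1-y_1^2)+\varepsilon t(\pi-t)
\]
satisfies $\Delta\beta\leq-5\lambda^2$. By \eqref{eqEnds}, it dominates $\rho_u$ on the boundary. By \eqref{eqDist}, it follows that $\rho_u\leq\beta$ everywhere. Comparing normal derivatives by means of \eqref{eqSlope}, we find that on both horizontal sides,
\[
\sigma\lambda\leq3ae^{-s}+3be^{s-\ell}+\pi\varepsilon\leq\pi h_\varepsilon.
\]
On the vertical sides, $\lambda\leq h_\varepsilon$. Thus $f:=\log\bigl(\sigma\lambda/(\pi h_\varepsilon)\bigr)$ is nonpositive on the whole boundary. Since $(\log h_\varepsilon)''\leq h_\varepsilon''/h_\varepsilon\leq1$, inequality \eqref{eqLog} gives $\Delta f\geq-2$ where $\lambda>0$. Hence $f\leq t(\pi-t)\leq\pi^2/4$. As $\pi e^{\pi^2/4}<38$, this proves \eqref{eqBoot}.
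\end{proof}

\begin{cy}\label{cyCyl}
Suppose $u$ is a cylinder, $\inj(M)>0$, and $\lambda\leq\min\{10^{-6},\inj(M)/4\}$. Then
\[
\lambda(s,t)\leq60\left(ae^{-s}+be^{s-\ell}\right).
\]
\end{cy}
\begin{proof}
The folded strip has $\lambda'(s,t)^2=\lambda(s,t)^2+\lambda(s,-t)^2$. By Lemma~\ref{lmFold}, it satisfies the hypothesis of Lemma~\ref{lmStrip} with $\sigma'=1$. Finally, $40\sqrt2<60$.
\end{proof}

\begin{lm}\label{lmHalf}
Let $u$ be as in Corollary~\ref{cyCyl}. Suppose also that $u(0,\cdot)$ lies on $L$, that $\lambda\leq10^{-6}\sigma$, and that $\ell\geq S:=240/\sigma$. Then $a\leq be^{2S-\ell}$. Consequently,
\[
\lambda(s,t)\leq60(e^{2S}+1)\,be^{s-\ell}.
\]
\end{lm}
\begin{proof}
Suppose $a>be^{2S-\ell}$. By Corollary~\ref{cyCyl}, we have $\lambda\leq120ae^{-s}$ for $s\in[0,S]$. So the paths $u(\cdot,t)|_{[0,S]}$ have length at most $120a<1/4$. Lifting them defines $\rho_u\leq120a$ on $[0,S]\times S^1$, and Lemma~\ref{lmDist} holds with the roles of $s$ and $t$ exchanged. The maximum principle gives
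\[
\rho_u\leq120as/S+18000a^2(1-e^{-2s}).
\]
Comparing normal derivatives at a point of $\{0\}\times S^1$ where $\lambda=a$, we get
\[
\sigma a\leq\tfrac12\sigma a+36000a^2.
\]
This is impossible for $0<a\leq10^{-6}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmSuff}\ref{SuffB}]
Write $E=E(u;I_R)$. Pass to the universal cover of the domain if it is not a strip. A unit disk centered in $I_{R-1}$ meets at most one of the boundary lines mapped to $L$. So, for small $c$, part~\ref{SuffA} gives
\begin{equation}\label{eqSmall}
\lambda\leq\sqrt{c_1E}\qquad\text{on }I_{R-1}.
\end{equation}
For $c$ small enough in terms of $\sigma$, this is the bound required to apply Lemma~\ref{lmStrip}, Corollary~\ref{cyCyl} or Lemma~\ref{lmHalf} on $I_{R-1}$. In each case we obtain \eqref{eqPointwise}. For half-cylinders with $R-1<S$, estimate \eqref{eqPointwise} follows directly from \eqref{eqSmall}. Integrating \eqref{eqPointwise} and enlarging $C$ gives \eqref{eqSharp} for $T\geq1$. For $T\leq1$, it suffices that $C\geq e^2$.
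\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Part~\ref{MainA} follows from Theorems~\ref{tmSuff}\ref{SuffA} and~\ref{tmNec}\ref{NecA}. For part~\ref{MainB}, apply Theorem~\ref{tmSuff}\ref{SuffB}, taking $L=\emptyset$ for cylinders and using Lemma~\ref{lmLip} for strips. Given $c_3\in(0,2)$, estimate \eqref{eqSharp} implies \eqref{eqCyl} with $c_2=\log C/(2-c_3)$.

In part~\ref{MainC}, the statement on strips follows from Theorem~\ref{tmNec}\ref{NecB} and Lemma~\ref{lmLip}. If $M$ satisfies the cylinder inequality, then $(M',L')$ satisfies the strip inequality by Lemma~\ref{lmFold}. So $w'>0$ by Theorem~\ref{tmNec}\ref{NecB}, and $\inj(M)>0$ by Lemma~\ref{lmFold} again.
\end{proof}

\section{Proof of Theorem~\ref{tmNec}}\label{secNec}

Both parts are proved in the same way. We magnify $M$ until it is close to $\C^n$, write down a holomorphic curve in $\C^n$, and perturb it to a $J$-holomorphic curve. The resulting curves in $M$ have energy tending to zero. So, the assumed inequality passes to the model curve with no restriction on its energy. We write $g_0$ for the Euclidean metric.

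\subsection{Perturbation of holomorphic strips}
The following lemma is a boundary version of the standard construction of local $J$-holomorphic curves; compare \cite{NW,Si}. It is important that only uniform convergence of the almost complex structures is assumed.

\begin{lm}\label{lmPerturb}
Let $I_R$ be a strip, let $V_0,V_1\subset\C^n$ be totally real $n$-dimensional subspaces, and let $f:\C\to\C^n$ be holomorphic. Let $J_k$ be smooth almost complex structures on a neighborhood $W$ of $f(I_R)$ converging uniformly to $i$. Then for large $k$ there are maps $f_k:I_R\to W$, converging to $f$ in $W^{1,4}(I_R)$, such that
\[
\partial_sf_k+J_k(f_k)\partial_tf_k=0,\qquad(f_k-f)(s,0)\in V_0,\qquad(f_k-f)(s,\pi)\in V_1.
\]
\end{lm}
\begin{proof}
Let $D=\partial_s+i\partial_t$. We first construct a bounded right inverse $\mathcal T:L^4(I_R)\to W^{1,4}(I_R)$ of $D$ whose values map the bottom side to $V_0$ and the top side to $V_1$. Let $\kappa_j$ be the antilinear involution of $\C^n$ fixing $V_j$. Extend $\zeta\in L^4(I_R)$ by zero to $\R\times[0,\pi]$, and then to $\C$ by the rules
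\[
\zeta(\bar z)=\kappa_0\zeta(z),\qquad\zeta(\bar z+2\pi i)=\kappa_1\zeta(z).
\]
Choose a complex matrix $A$ with $e^{2\pi iA}=\kappa_1\kappa_0$. Then $e^{-zA}\zeta$ descends to a compactly supported function on $\C/2\pi i\Z\cong\C^*$. Solve $Dh_1=e^{-zA}\zeta$ there by the Cauchy transform, and put $h=e^{zA}h_1$. Then
\[
Dh=\zeta,\qquad h(z+2\pi i)=\kappa_1\kappa_0h(z).
\]
By the Calder\'on--Zygmund inequality, $\zeta\mapsto h$ is bounded into $W^{1,4}$ of any bounded rectangle. Define
\[
\mathcal T\zeta(z):=\tfrac12\bigl(h(z)+\kappa_0h(\bar z)\bigr).
\]
Then $D\mathcal T\zeta=\zeta$. Moreover, $\mathcal T\zeta$ equals $\frac12(h+\kappa_0h)$ for $t=0$ and $\frac12(h+\kappa_1h)$ for $t=\pi$, as required.

Let $\mathcal K$ be a closed ball about $0$ in $C^0(I_R,\C^n)$, so small that the maps $f+h$, $h\in\mathcal K$, take values in a fixed compact subset of $W$. Put $\varepsilon_k=\sup_W|J_k-i|$. For large $k$ and $h\in\mathcal K$, the equation
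\[
\zeta=\bigl(i-J_k(f+h)\bigr)\,\partial_t(f+\mathcal T\zeta)
\]
has a unique solution $\zeta_h\in L^4(I_R)$, given by a Neumann series. It depends continuously on $h$, and $\|\zeta_h\|_{L^4}=O(\varepsilon_k)$ uniformly in $h$. The embedding $W^{1,4}\subset C^0$ is compact. So, for large $k$, the map $h\mapsto\mathcal T\zeta_h$ sends $\mathcal K$ continuously into a compact subset of itself. By Schauder's theorem it has a fixed point $h$. Take $f_k=f+h$.
\end{proof}

By elliptic regularity \cite[Theorem~B.4.1]{MS}, a $J$-holomorphic map of class $W^{1,4}$ is smooth in the interior, and up to any open boundary arc that it maps to a totally real submanifold. So, for large $k$, the map $f_k$ is smooth up to any open horizontal side that $f$ maps to a translate of the corresponding $V_j$.

\subsection{The angle between $TL$ and $JTL$}

\begin{proof}[Proof of Theorem~\ref{tmNec}\ref{NecA}]
Let $p\in L$, identify $T_pM$ unitarily with $\C^n$, and put $V=T_pL$. Let $v\in V$ be a unit vector, and write $iv=v'+\xi$ with $v'\in V$ and $\xi\perp V$. We must bound $|\xi|$ from below. Put $K=4c_1$, and define an entire map $f$ by $f(0)=0$ and
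\[
f'(z)=\cos(Kz)\,v+\sin(Kz)\,v'=e^{iKz}v-\sin(Kz)\,\xi.
\]
The first expression shows that $f(\R)\subset V$ and $|df(0)|^2=2$. The second shows that on the strip $I_2$,
\begin{equation}\label{eqModelEnergy}
E(f;I_2)=\int_{I_2}|f'|^2\leq\frac4K+8\pi e^{2\pi K}|\xi|^2.
\end{equation}

Choose a local parametrization $\psi$ of $M$ with $\psi(0)=p$ and $d\psi_0$ the identity, which maps $V$ into $L$. Let $\psi_k(x)=\psi(x/k)$. Then $\psi_k^*J\to i$ and $k^2\psi_k^*g\to g_0$ uniformly on compact sets. Let $f_k$ be given by Lemma~\ref{lmPerturb} on $I_2$ with $V_0=V_1=V$. The maps $u_k=\psi_k\circ f_k$ are $J$-holomorphic with bottom side on $L$, and their energies tend to zero. So, for large $k$, the gradient inequality on $U_1(z)$ gives
\[
|du_k(z)|^2\leq c_1E(u_k;I_2),\qquad z\in U_{1/2}(0).
\]
Multiply by $k^2$ and pass to a subsequence along which $df_k\to df$ almost everywhere. We obtain $|df|^2\leq c_1E(f;I_2)$ almost everywhere on $U_{1/2}(0)$, and by continuity at $0$. By \eqref{eqModelEnergy}, this means $2\leq1+8\pi c_1e^{8\pi c_1}|\xi|^2$.
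\end{proof}

\subsection{Strips between nearby sheets}
We start with the model curve.

\begin{lm}\label{lmPoly}
Let $V_0,V_1\subset\C^n$ be totally real $n$-dimensional subspaces and let $y\in\C^n$. There is a polynomial map $f:\C\to\C^n$ with $f(\R)\subset V_0$ and $f(\R+i\pi)\subset y+V_1$.
\end{lm}
\begin{proof}
Let $\varpi:\C^n\to\C^n/V_1$ be the real linear projection. Define $X,Y:V_0\to\C^n/V_1$ by $Xv=\varpi(v)$ and $Yv=\varpi(iv)$, and regard them as real $n\times n$ matrices. We seek $f$ with coefficients in $V_0$. By Taylor's formula, the remaining condition is
\[
F(d/ds)f=\varpi(y),\qquad F(\mu):=X\cos\pi\mu+Y\sin\pi\mu.
\]
The complex matrix $X+iY$ is invertible. Indeed, suppose $Xv=Yv'$ and $Xv'=-Yv$ with $v,v'\in V_0$. Then both $v-iv'$ and $i(v-iv')$ lie in $V_1$. So $v-iv'=0$, and $v=v'=0$. Thus the homogeneous polynomial $\det(x_1X+x_2Y)$ is nonzero, and hence $\det F$ does not vanish identically. In the ring of real power series, $\det F$ is therefore a power of $\mu$ times a unit. So $(\det F)(d/ds)$ is surjective on polynomials. The product of $F$ with its adjugate is $\det F$ times the identity, so $F(d/ds)$ is surjective on vector valued polynomials.
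\end{proof}

For the rest of the section, we assume the hypotheses of Theorem~\ref{tmNec}\ref{NecB} and scale $g$ so that $|\Sec|$, $\|d\Omega\|$ and $\|B\|$ are at most $1$.

\begin{lm}\label{lmChart}
There are $r_0,C_0>0$, depending only on $n$, with the following property. For each $p\in M$ there is a local diffeomorphism $\psi$ from the ball $B_{r_0}\subset\C^n$ to $M$ such that $\psi(0)=p$, the map $d\psi_0$ is unitary, and
\[
\tfrac12g_0\leq\psi^*g\leq2g_0,\qquad\|\psi^*g\|_{C^1}\leq C_0,\qquad\|\psi^*J\|_{C^{0,1/2}}\leq C_0.
\]
\end{lm}
\begin{proof}
Pull $g$ back by $\exp_p$ to the unit ball of $T_pM$. The result is a geodesic ball of radius $1$ with $|\Sec|\leq1$, containing no cut points of its center. By the theorem of Jost and Karcher \cite{JK}, a concentric ball of radius depending only on $n$ carries harmonic coordinates in which the metric is uniformly equivalent to $g_0$ and uniformly bounded in $C^1$. After an affine change of coordinates, this gives $\psi$ with all the properties except the last.

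Since $*\Omega=\Omega^{n-1}/(n-1)!$, the bound on $d\Omega$ also bounds $d^*\Omega$. In our coordinates, the elliptic operator $d+d^*$ has uniformly Lipschitz leading coefficients and bounded coefficients of order zero. So the interior $L^{4n}$ estimate bounds $\psi^*\Omega$ in $W^{1,4n}\subset C^{0,1/2}$ on a smaller ball. This bounds $\psi^*J$ as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmNec}\ref{NecB}]
Suppose $w=0$. Choose $p_k\in L$ and nonzero $\xi_k\in\nu_{L,p_k}$ with $\exp\xi_k\in L$ and $\ell_k=|\xi_k|\to0$. Let $\psi_k$ be given by Lemma~\ref{lmChart} at $p_k$, and put $L_k=\psi_k^{-1}(L)$. We give $L_k$ the metric induced by $g_0$ and write $d_k$ for its intrinsic distance. Below, $k$ is large and all constants are independent of $k$.

The Christoffel symbols of $\psi_k^*g$ are uniformly bounded. Hence so is the Euclidean second fundamental form of $L_k$. By completeness of $L$, closed $d_k$-balls of radius $r_0/4$ centered in $B_{r_0/4}$ are compact. It follows that around each of its points in $B_{r_0/4}$, the submanifold $L_k$ contains a graph with uniformly bounded second derivatives over a ball of uniform radius in its tangent plane.

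\emph{Choice of two sheets.} Identify $\xi_k$ with a vector of $\C^n$ by $(d\psi_k)_0$. The geodesic $\exp(t\xi_k)$, $t\in[0,1]$, lifts to a curve from $x=0$ to a point $y=\xi_k+O(\ell_k^2)$ of $L_k$. Along a path of length $a$ in $L_k$ starting at $0$, the tangent plane turns by $O(a)$. So the component of its endpoint normal to $T_0L_k$ is $O(a^2)$. Since $\xi_k\perp T_0L_k$, there is a $c>0$ with
\begin{equation}\label{eqApart}
d_k(x,y)\geq c\,\ell_k^{1/2},\qquad |x-y|\leq2\ell_k.
\end{equation}
We improve the pair $(x,y)$ in the manner of Hofer's lemma \cite[Lemma~4.6.4]{MS}. If there are $x',y'\in L_k$ with
\[
\max\{d_k(x,x'),d_k(y,y')\}\leq\ell_k^{-1/4}|x-y|,\qquad|x'-y'|<\tfrac12|x-y|,
\]
replace $(x,y)$ by $(x',y')$ and repeat. Each point moves a total $d_k$-distance of at most $4\ell_k^{3/4}$. By \eqref{eqApart}, the two points remain in two fixed disjoint compact subsets of $L_k$. These have positive Euclidean distance, so the process stops. Call the final pair $(x_k,y_k)$, and put $\varepsilon_k=|x_k-y_k|>0$. Both $x_k$ and $\varepsilon_k$ tend to zero.

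\emph{Passage to the limit.} Let $\Psi_k(x)=\psi_k(x_k+\varepsilon_kx)$. By Lemma~\ref{lmChart},
\begin{equation}\label{eqConv}
\varepsilon_k^{-2}\Psi_k^*g\to g_0,\qquad\Psi_k^*J\to i,
\end{equation}
uniformly on compact subsets of $\C^n$. Pass to a subsequence along which the unit vectors $(y_k-x_k)/\varepsilon_k$ and the planes $T_{x_k}L_k$, $T_{y_k}L_k$ converge to $y_\infty$, $V_0$, $V_1$, respectively. Since $\sigma>0$, both $V_0$ and $V_1$ are totally real. The rescaled graphs around $x_k$ and $y_k$ converge in $C^1$ on compact sets to the affine planes $P_0=V_0$ and $P_1=y_\infty+V_1$. Since $\ell_k^{-1/4}\to\infty$, the stopping condition implies
\[
\operatorname{dist}(P_0,P_1)\geq\tfrac12.
\]

Over any bounded part of $P_j$, the corresponding rescaled graph is eventually the normal graph of a smooth function $h_{j,k}$, and $h_{j,k}\to0$ in $C^1$. Let $\pi_j$ be the orthogonal projection onto $P_j$. Let $\chi$ be a cutoff function equal to $1$ near $0$ and vanishing on $[1/4,\infty)$. The maps
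\[
\Phi_k(x)=x+\sum_{j=0,1}\chi(\operatorname{dist}(x,P_j))\,h_{j,k}(\pi_jx)
\]
converge to the identity in $C^1$ on any ball. So $\Psi_k\circ\Phi_k$ is eventually a local diffeomorphism on that ball, satisfies \eqref{eqConv} in place of $\Psi_k$, and sends the points of $P_0\cup P_1$ to $L$.

\emph{Conclusion.} By Lemma~\ref{lmPoly}, there is a polynomial $f$ with $f(\R)\subset P_0$ and $f(\R+i\pi)\subset P_1$. It is nonconstant because $P_0\cap P_1=\emptyset$. Fix $R>c_2+1$. Apply Lemma~\ref{lmPerturb} on $I_{R+1}$ with $J_k=(\Psi_k\circ\Phi_k)^*J$. Then $u_k=\Psi_k\circ\Phi_k\circ f_k$ is a smooth $J$-holomorphic strip on $I_R$ with boundary on $L$, and
\[
\varepsilon_k^{-2}E(u_k;I_{R'})\to E(f;I_{R'}),\qquad R'\leq R.
\]
In particular, $E(u_k;I_R)<\delta_2$ for large $k$. The strip inequality with $T=R-1$ gives in the limit
\[
0<E(f;I_1)\leq e^{-c_3(R-1)}E(f;I_R).
\]
Since $E(f;I_R)$ grows polynomially in $R$, this fails for large $R$.
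\end{proof}

\section{Examples}\label{secEx}

In each of the first three examples, $M$ and $L$ are complete, $\sigma=1$, two of the bounds \eqref{eqBounds} hold, and the gradient inequality fails.

\begin{ex}[The curvature]
Let $M=\C$, $L=\emptyset$, and $g=(1+\sum_{k\geq1}\beta_k)g_0$. Here $\beta_k\geq0$ is smooth and supported in $B_{1/k}(3k)$, with $\beta_k(3k)=k$ and $\int\beta_k\leq k^{-2}$. The inclusion of $B_{1/k}(3k)$ has energy at most $(\pi+1)k^{-2}$. So \eqref{eqGrad} would give $2(1+k)\leq c_1(\pi+1)$ for all large $k$.
\end{ex}

\begin{ex}[The second fundamental form]
Let $M=\C$ be Euclidean. For $k\geq1$, define
\[
u_k(z)=k(1+i)+\sqrt{z+i/k},\qquad z\in\H,
\]
and let $L=\bigcup_ku_k(\R)$. In coordinates rotated by $\pi/4$, the curve $u_k(\R)$ is the graph of $x\mapsto\sqrt2k+\sqrt{x^2+1/k}$. So $L$ is even Lipschitz. We have $E(u_k;U_r(0))\leq\pi r/4$ for all $k$ and $r$, whereas $|du_k(0)|^2=k/2$.
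\end{ex}

\begin{ex}[The form $d\Omega$]
Let $M=\C\times\C^2$ and $L=\emptyset$. Let $\omega=\omega_0\oplus2\omega_0$, where $\omega_0$ is the standard symplectic form on each factor. On $\C^2$, let $j(v_1,v_2)=(-\bar v_2,\bar v_1)$, and for $\mu\in\C$ with $|\mu|=1$ put
\[
J_\mu:=\tfrac i2\bigl(1-\sqrt3\,\mu j\bigr).
\]
The map $\mu j$ is an orthogonal complex structure anticommuting with $i$. So $J_\mu$ is an orthogonal complex structure, and $2\omega_0(x,J_\mu x)=|x|^2$. Therefore, any $J$ that is pointwise of the form $i\oplus J_\mu$ is tamed by $\omega$ and has $g_J=g_0$.

The equation $v_t=J_\mu v_s$ is equivalent to
\begin{equation}\label{eqBeltrami}
\sqrt3\,v_{\bar z}=\mu j v_z.
\end{equation}
For $\mu=z/|z|$, it is solved by the cone $v=(z|z|^{-1/2},\sqrt3|z|^{1/2})$. Indeed,
\[
4|z|^{1/2}v_z=(3,\sqrt3\bar\mu),\qquad4|z|^{1/2}v_{\bar z}=(-\mu^2,\sqrt3\mu).
\]
Note that $dv$ is square integrable on $B_1$ but unbounded near $0$.

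Choose real $\theta_k\in C_c^\infty(B_1)$ such that $\mu_k=e^{i\theta_k}$ converges to $\mu$ almost everywhere on $B_1$. Let $\mathcal C$ be the Cauchy transform, so that $\partial_z\mathcal C$ is an isometry of $L^2(\C)$. By the contraction principle, the equation
\[
\sqrt3\,\zeta_k=\mu_kj\,\partial_z\mathcal C\zeta_k+(\mu_k-\mu)jv_z
\]
has a solution $\zeta_k\in L^2(B_1)$, and $\zeta_k\to0$ in $L^2$. The map $v_k=v+\mathcal C\zeta_k$ solves \eqref{eqBeltrami} on $B_1$ with $\mu_k$ in place of $\mu$. It is smooth by linear elliptic regularity, and $dv_k\to dv$ in $L^2(B_1)$.

Define $J$ at $(z,x)\in M$ to be $i\oplus J_{\mu_k(k(z-3k))}$ if $z\in B_{1/k}(3k)$ for some $k\geq1$, and $i\oplus J_1$ otherwise. Then $J$ is smooth, and
\[
u_k(z)=\bigl(3k+z/k,\ v_k(z)/k\bigr)
\]
is $J$-holomorphic on $B_1$ with energy $O(k^{-2})$. The gradient inequality would bound $dv_k$ uniformly on $B_{1/2}$. It would thus bound $dv$, which is impossible.
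\end{ex}

\begin{ex}[The rate of decay]
Small multiples of $e^z$ give cylinders in $\C$ and strips in $(\C,\R)$, and small multiples of $\cosh z$ give half-cylinders in $(\C,\R)$. In each case, $E(u;I_{R-T})/E(u;I_R)\to e^{-2T}$ as $R\to\infty$. So the exponent in \eqref{eqSharp} is optimal. Now let $M=\C\cup\{\infty\}$ be a round sphere and take $u(z)=re^{z-R}$ with $r>0$ small. The same ratio tends to
\[
\frac{1+r^2}{1+r^2e^{-2T}}\,e^{-2T}>e^{-2T}.
\]
So \eqref{eqCyl} can fail for $c_3=2$.
\end{ex}

\begin{ex}[The lower curvature bound]\label{exLower}
Let $(X,g)$ be a closed oriented hyperbolic surface. For a holomorphic cylinder $u:I_R\to X$, the function $\log\lambda$ is subharmonic. So $\lambda^2\leq E(u;I_R)/\pi$ on $I_{R-1}$, however large the energy. Moreover, the Schwarz lemma gives $\lambda(s,t)\leq2/(R-|s|)$. Thus Corollary~\ref{cyCyl} applies on $I_{R-T_0}$, where $T_0\geq1$ depends only on $X$. It follows that \eqref{eqSharp} holds on $X$ with no restriction on the energy, and with $C$ depending only on $X$. This statement is unchanged by rescaling $g$. Hence the cylinder inequality holds on the disjoint union $M=\coprod_k(X,k^{-2}g)$. This manifold is complete and satisfies \eqref{eqBounds}, but $\inj(M)=0$.
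\end{ex}

\end{document}
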